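\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On graphs that miss the Moore bound by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Feria-Pur\'on, Miller and Pineda-Villavicencio that no graph of maximum degree $k\ge4$ and diameter $d\ge4$ has exactly two vertices fewer than the Moore bound. We also show that no graph of odd degree $k\ge3$ and odd girth $g\ge9$ has exactly two vertices more than the Moore bound. Consequently, all cages with these parameters exceed the bound by at least four. The proofs treat the spectrum of a quotient of the graph as a quadrature formula, and test it by linear programming in a way resembling that used for potentials of spherical designs.
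\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge3$ and $d\ge2$ be integers, put $q:=k-1$, and let
\[
M=M(k,d):=1+k(1+q+\dots+q^{d-1})
\]
be the \emph{Moore bound}. A graph of maximum degree at most $k$ and diameter at most $d$ has $N\le M$ vertices, and $M-N$ is its \emph{defect}. A graph of minimum degree at least $k$ and girth at least $2d+1$ has $N\ge M$ vertices, and $N-M$ is its \emph{excess}. The surveys \cite{MS,EJ} describe the two associated extremal problems, the degree--diameter problem and the cage problem.

For $d\ge3$, the value $0$ of the defect or excess was excluded in 1973 by Bannai and Ito \cite{BI73} and by Damerell \cite{Dam}, and the value $1$ in 1981 \cite{BI81,KT}. Only partial results have been known for the value $2$. J\o rgensen \cite{J} proved that there is no graph of defect two with $k=3$ and $d\ge4$. Feria-Pur\'on, Miller and Pineda-Villavicencio \cite{FMP} proved that a graph of defect two with $k,d\ge4$ has girth $2d$ and that $k$ must be odd. They also excluded $k\equiv0,2\pmod d$, and conjectured that no such graph exists. Our main result confirms this.

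\begin{theorem}\label{defect}
There is no graph of defect two with $k\ge3$ and $d\ge4$.
\end{theorem}

For excess two, Garbe \cite{G15} excluded odd $k$ when $d=4$, and the recent preprint \cite{McG} shows that the McGee graph is the only example with $d=3$. For larger girth there are results under additional assumptions on the degree or on the structure of the graph \cite{DP,G15}, and computer searches in small cases, such as \cite{MMN}. We settle all odd degrees.

\begin{theorem}\label{excess}
There is no graph of excess two with $k\ge3$ odd and $d\ge4$.
\end{theorem}

A graph with defect or excess at most $3$ and $d\ge4$ is $k$-regular (see Section \ref{ss:E}), and for odd $k$ both $N$ and $M$ are then even. This gives the following consequence.

\begin{corollary}
Let $d\ge4$. Every graph of maximum degree $k\ge3$ and diameter $d$ has at most $M-3$ vertices, and at most $M-4$ if $k$ is odd. For odd $k$, every $k$-regular graph of girth $2d+1$ has at least $M+4$ vertices.
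\end{corollary}

We do not treat diameters $2$ and $3$, nor excess two in even degree. In the asymptotic direction, Garbe \cite{G26} recently proved that the defect tends to infinity with $k$ when $d\in\{3,5\}$, while Cames van Batenburg and Korsky \cite{CK} showed that it can be $o(M)$ for every fixed $d$.

Part of our approach resembles the work of Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite[Section 3]{BDHSS}. They bound the potential of a spherical design by testing it against polynomials that interpolate at the nodes of a Gauss-type quadrature. In the extremal case the inner products are the nodes and their frequencies give the weights, which imposes arithmetic conditions \cite[Corollary 3.9]{BDHSS}. The spectrum of a graph of large girth satisfies the same kind of moment identity as a design (compare Nozaki \cite{Noz}), and the spectrum of a Moore graph is the corresponding Gauss--Radau quadrature. When the defect or excess is two, the vertices fall into classes, and the spectrum of the quotient graph still lies on $d+1$ known nodes. For odd $k$ we show that all but two of these nodes have the same weight. A test polynomial vanishing at the exceptional node then shows that there are few classes. In the other direction, we show that there are many classes, by counting for defect two and by a logarithmic potential for excess two.

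Irreducibility of the node polynomials was used for these problems in \cite{DP,G15}, and the analysis of shortest cycles in Section \ref{s:defect} is in the spirit of \cite{J,FMP}. The use of discriminants to control algebraic integers in small sets goes back to Fekete; see \cite{BDKM} for related arguments about distance-regular graphs.

The article is organized as follows. Section \ref{s:prelim} contains the preliminaries. The linear programming bound for the number of classes is Theorem \ref{LP} in Section \ref{s:LP}. Section \ref{s:nodes} determines the small parameters for which an exceptional node exists. Theorems \ref{defect} and \ref{excess} are proved in Sections \ref{s:defect} and \ref{s:excess}.

\section{Preliminaries}\label{s:prelim}

Throughout, $d\ge4$, $r:=\lfloor d/2\rfloor$, and $Q:=q^{d/2}$.

\subsection{The polynomials of the regular tree}
Let $F_0=1$, $F_1=x$, $F_2=x^2-k$, and $F_{t+1}=xF_t-qF_{t-1}$ for $t\ge2$. If $A$ is the adjacency matrix of a $k$-regular graph, then the entries of $F_t(A)$ count non-backtracking walks of length $t$. Put $G_t:=F_0+\dots+F_t$. Then $G_d(k)=M$ and
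\[
G_0=1,\qquad G_1=x+1,\qquad G_{t+1}=xG_t-qG_{t-1}.
\]
We have $G_d=U_d+U_{d-1}$, where $U_t(x)=\sum_j\binom{t-j}{j}(-q)^jx^{t-2j}$ is a rescaled Chebyshev polynomial of the second kind. In particular,
\begin{equation}\label{modq}
G_d(x)\equiv x^{d-1}(x+1)\pmod q,\qquad G_d(0)=\pm q^{r}.
\end{equation}
By Newton's identities, the first power sums of the roots of $G_d-\gamma$ do not depend on $\gamma$:
\begin{equation}\label{power}
\pi_1=-1,\quad \pi_2=1+2(d-1)q,\quad \pi_3=-1-3q,
\end{equation}
and, if $d\ge5$, also $\pi_4=1+4q+(6d-10)q^2$. We write
\[
D:=\pi_2-dk=(d-2)q-d+1 .
\]

For $x=2\sqrt q\cos\varphi$ and $z=\sqrt q\,e^{i\varphi}$ with $0<\varphi<\pi$, we have
\begin{equation}\label{trig}
G_d(x)=Q\,\frac{|z+1|}{\operatorname{Im}z}\,\sin\Theta,\qquad \Theta:=d\varphi+\arg(z+1).
\end{equation}
Here $\Theta$ increases from $0$ to $(d+1)\pi$, with $\Theta'\ge d$, and $|z+1|\ge\operatorname{Im}z$. So $G_d$ takes values of alternating sign and modulus at least $Q\ge 4$ at the $d+1$ points where $\Theta\in\pi/2+\pi\mathbb Z$. Hence all critical values of $G_d$ have modulus at least $Q$. Moreover, $G_d^{-1}([-2,2])$ consists of $d$ disjoint intervals $I_1,\dots,I_d$, all contained in $(-2\sqrt q,2\sqrt q)$.

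\subsection{Classes}\label{ss:E}
Let $\Gamma$ be a graph of defect two with $k\ge4$, or a graph of excess two. Put $\sigma=1$ in the first case and $\sigma=-1$ in the second, so that $N=M-2\sigma$. Note that
\begin{equation}\label{Nbig}
N\ge k^2q^{d-2}.
\end{equation}
A vertex of degree other than $k$ would force the defect or excess to be at least $q^{d-1}$, so $\Gamma$ is $k$-regular. With $J$ the all-ones matrix, we have
\begin{equation}\label{main}
G_d(A)=J+\sigma E,
\end{equation}
where $E$ is a symmetric non-negative integer matrix with row sums $2$ that commutes with $A$. The girth is at least $2d$ (by \cite{FMP} if $\sigma=1$), so $E$ has zero diagonal. Thus $E$ is the adjacency matrix of a disjoint union of cycles, where a double edge counts as a cycle of length $2$. We call these cycles \emph{classes} and denote their number by $c$. By \eqref{main}, the eigenvalue $k$ of $A$ is simple and all other eigenvalues lie in $I_1\cup\dots\cup I_d$.

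\subsection{Shifting walks along the classes}
A \emph{track} is a sequence $(x_i)_{i\in\mathbb Z}$ that runs periodically around a class. Two tracks $(x_i)$ and $(y_i)$ are \emph{parallel} if $x_i$ is adjacent to $y_i$ in $\Gamma$ for every $i$.

\begin{lemma}\label{wave}
For two tracks $(x_i)$ and $(z_j)$, let $K(i,j):=A(x_i,z_j)$. On each of the sets $\{i+j\text{ even}\}$ and $\{i+j\text{ odd}\}$, the function $K$ depends only on $i-j$ or only on $i+j$.
\end{lemma}

\begin{proof}
The identity $EA=AE$ gives $K(i+1,j)+K(i-1,j)=K(i,j+1)+K(i,j-1)$. So on each of the two sets $K=\phi(i-j)+\psi(i+j)$, and the two arguments vary independently. If neither $\phi$ nor $\psi$ were constant, $K$ would take at least three values.
\end{proof}

\begin{lemma}\label{shift}
Let $(x_i)$ be a track. To every neighbor $y$ of $x_0$ one can assign a parallel track $(y_i)$ with $y_0=y$, so that for each $i$ the map $y\mapsto y_i$ is a bijection from the neighbors of $x_0$ to the neighbors of $x_i$. One of the parallel tracks may be prescribed.
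\end{lemma}

\begin{proof}
Fix a class $C$ and a track $(z_j)$ of $C$, using the prescribed track if it lies in $C$. In each parity set, cover the points where $K=1$ by lines $i-j=\mathrm{const}$ if $K$ depends only on $i-j$ there, and by lines $i+j=\mathrm{const}$ otherwise. Each such point lies on exactly one line, each line meets each row once, and the family of lines is invariant under $j\mapsto j+|C|$. These lines give the required tracks in $C$. If $K(i,i)=1$ for all $i$, then $K$ depends only on $i-j$ on the even set, so the prescribed track is among them.
\end{proof}

Apply the lemma successively along a non-backtracking walk, each time prescribing the preceding track. We obtain tracks whose $i$-th entries again form a non-backtracking walk, which we call the \emph{$i$-th shift} of the walk.

Let $W_j$ be the matrix whose row $x_0$ is the sum of the unit vectors at $x_j$ and $x_{-j}$. For example, $W_2=E^2-2I$.

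\begin{lemma}\label{growth}
For all $j$ and all $t\ge1$ we have $\tr(W_jF_{t+2}(A))\ge(q-1)\tr(W_jF_t(A))$.
\end{lemma}

\begin{proof}
For every vertex $x$ fix a track with $x_0=x$ and an assignment as in Lemma \ref{shift}. Then $\tr(W_jF_t(A))$ counts triples consisting of a vertex $x$, a sign, and a non-backtracking walk of length $t$ from $x$ to $x_{\pm j}$. For at least $k-2=q-1$ neighbors $y$ of $x$, the extended walk $y,x,\dots,x_{\pm j},y_{\pm j}$ is non-backtracking. An extended walk from $y$ to $y'$ determines $x$, so it arises at most $W_j(y,y')$ times.
\end{proof}

\section{A linear programming bound for the number of classes}\label{s:LP}

Let $P$ be the matrix that averages a function over each class. It is a spectral projection of $E$, so it commutes with $A$. Let $B$ be the restriction of $A$ to the $c$-dimensional range of $P$. By \eqref{main}, the eigenvalues of $B$ are $k$, which is simple, and roots of
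\[
f:=G_d-2\sigma .
\]
Put $T_t:=\tr F_t(B)=\tr(PF_t(A))$. If all $T_t$ with $1\le t\le d$ vanished, the spectrum of $B$ would be an exact design, with $\tr p(B)=p_0c$ for every $p=\sum_{t\le d}p_tF_t$. The following Delsarte--Yudin type inequalities replace this identity.

\begin{proposition}\label{DY}
If $p=\sum_t p_tF_t$ and $p_t\ge0$ for $t\ge1$, then $\tr p(B)\ge p_0c$. Moreover,
\begin{equation}\label{T2}
T_2\le (N+c)/(q-1)^{r-1}.
\end{equation}
\end{proposition}

\begin{proof}
The matrices $P$ and $F_t(A)$ are non-negative, so $T_t\ge0$. If $n$ is a common multiple of the class sizes, then $P=\frac1{2n}\sum_{j=1}^nW_j$. Lemma \ref{growth} therefore gives $T_{2r}\ge(q-1)^{r-1}T_2$. Finally, \eqref{main} gives $T_1+\dots+T_d=N+(2\sigma-1)c\le N+c$.
\end{proof}

We next determine which weights the nodes can carry.

\begin{lemma}\label{eis}
Let $k$ be odd. Over the $2$-adic integers, each of $G_d-2$ and $G_d+2$ factors as $(x-a)h(x)$, where $a$ is a unit and $h$ is an Eisenstein polynomial of degree $d-1$. Hence each of them either is irreducible over $\mathbb Q$, or is the product of $x-a$, with $a$ an odd integer, and an irreducible polynomial.
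\end{lemma}

\begin{proof}
By \eqref{modq}, the polynomial reduces to $x^{d-1}(x+1)$ modulo $2$, and its constant term is $2$ modulo $4$. Apply Hensel's lemma.
\end{proof}

\begin{theorem}\label{LP}
Let $k$ be odd. If $f$ is irreducible, then $c=1+dm$ with $0\le m\le k$. If $f$ has an integer root $a$, then
\begin{equation}\label{LPbound}
\frac Nc\ge\min\Big\{\frac{q^{d-2}}d,\ \beta(q-1)^{r-1}-1\Big\},\qquad
\beta:=\min\Big\{\frac q2,\ \frac{D+k-a^2}{d}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Conjugate eigenvalues of $B$ have equal multiplicities. By Lemma \ref{eis}, all roots of $f$ have the same multiplicity $m$, except that an integer root $a$ has multiplicity $m+m'$ for some $m'\ge-m$. In the irreducible case put $m'=0$. Then $c=1+dm+m'$, and \eqref{power} gives
\begin{equation}\label{T}
\begin{aligned}
T_1&=k-m+m'a,\\
T_2&=kq+mD+m'(a^2-k),\\
T_3&=kq^2-mq+m'a(a^2-2q-1).
\end{aligned}
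\end{equation}
The first assertion follows from $T_1\ge0$. Now let $a$ be an integer root.

Suppose first that $a^2\le 3q/2+1$, and put $b:=2q+1-a^2\ge q/2$. The polynomial $x(x^2-a^2)=F_3+bF_1$ vanishes at the node $a$ and is admissible in Proposition \ref{DY}. This yields $k(q^2+b)-m(q+b)\ge0$, and so $m\le k(2q+1)/3$. If $a<0$, then $T_1\ge0$ gives $m'\le k$. If $a>0$, then $ab\ge q$, and $T_3\ge0$ gives $m'\le kq$. Hence
\[
c\le1+dk(2q+1)/3+kq\le dk^2,
\]
and \eqref{Nbig} gives $N/c\ge q^{d-2}/d$.

Suppose next that $a^2>3q/2+1$. We may assume $\beta>0$. If $m'\ge0$, then
\[
T_2\ge kq+mD+m'q/2\ge\beta c .
\]
If $m'<0$, then
\[
T_2\ge kq+m(D+k-a^2)\ge\beta(1+dm)\ge\beta c .
\]
In both cases \eqref{T2} gives $N/c\ge\beta(q-1)^{r-1}-1$.
\end{proof}

\begin{definition}
The pair $(q,d)$ is \emph{large} if $q\ge14$ and $d\ge6$, or $q\ge8$ and $d\ge8$, or $q\ge4$ and $d\ge14$.
\end{definition}

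\begin{corollary}\label{few}
If $k$ is odd and $(q,d)$ is large, then $N>40dc$.
\end{corollary}

\begin{proof}
For large pairs $q^{d-2}>40d^2$. If $f$ is irreducible, then $c\le dk^2$ and \eqref{Nbig} suffices. An integer root $a$ is odd and satisfies $a^2<4q$. Since $8\mid 4q$, we get $a^2\le4q-7$, and so $D+k-a^2\ge(d-5)(q-1)+4$. In the three ranges of the definition, $\beta(q-1)^{r-1}$ is therefore at least
\[
\tfrac{17}{6}\cdot13^{r-1}\ \ (r\ge3),\qquad \tfrac{25}{8}\cdot7^{r-1}\ \ (r\ge4),\qquad 2\cdot3^{r-1}\ \ (r\ge7),
\]
respectively. Each of these exceeds $40(2r+1)+1$.
\end{proof}

\section{Integer nodes for small parameters}\label{s:nodes}

\begin{lemma}\label{roots}
Let $q$ be even, $d\ge5$, and let $a$ be an integer with $G_d(a)=\pm2$. If $(q,d)$ is not large, then $G_d(a)=2$ and $(q,d,a)$ is one of
\[
(4,7,-3),\qquad(2,6,-1),\qquad(2,14,-1).
\]
\end{lemma}

\begin{proof}
We know that $a$ is odd and $a^2<4q$. By \eqref{modq}, $G_d'$ is odd at odd integers, so $G_d(k)-G_d(a)$ is an odd multiple of $k-a$. As $G_d(k)=M\equiv2\pmod4$, it follows that $a\equiv k\pmod 4$.

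\emph{The case $d=5$.} The equation reads
\[
(3a+1)q^2-a^2(4a+3)q+a^4(a+1)=\pm2 .
\]
Its discriminant $\Delta=a^4(4a^2+8a+5)\pm8(3a+1)$ must be a square. With $Y:=8a^3+8a^2+a-1$ we have
\[
16\Delta-Y^2=(3a+1)(5a-1\pm128).
\]
For $|a|\ge7$ the right side is non-zero and has modulus less than $2|Y|-1$, which is impossible. The remaining values of $\Delta$ are
\[
\begin{array}{c|cccccc}
a&1&-1&3&-3&5&-5\\ \hline
&49&-15&5345&1313&90753&40513\\
&-15&17&5185&1441&90497&40737
\end{array}
\]
The only square is $49$, and it gives $q\in\{0,7/4\}$.

\emph{The case $q=2$.} Here $a=-1$, and $G_d(-1)=2(-1)^{d-1}u_{d-1}$, where $u_0=0$, $u_1=1$ and $u_{n+1}=u_n-2u_{n-1}$. The number $2^{n+2}-7u_n^2$ is the square of the companion Lucas number. By Nagell's theorem \cite{Nag}, $2^s-7$ is a square only for $s\in\{3,4,5,7,15\}$. So $|u_{d-1}|=1$ forces $d\in\{6,14\}$, and $u_5=u_{13}=-1$.

\emph{The case $4\le q\le12$, $d\ge6$.} By \eqref{modq}, $a\ne-1$, and $a\not\equiv0,-1$ modulo every odd prime dividing $q$. This leaves seven pairs $(q,a)$. For $q=4$ the recurrence gives the following values of $G_6(a),\dots,G_{13}(a)$:
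\[
\begin{array}{c|rrrrrrrr}
a=1&46&-106&-290&134&1294&758&-4418&-7450\\
a=-3&-46&2&178&-542&914&-574&-1934&8098
\end{array}
\]
For the other five pairs only $d=6,7$ have to be checked:
\[
\begin{array}{c|rrrrr}
(q,a)&(8,1)&(8,-3)&(8,5)&(10,3)&(12,1)\\ \hline
G_6(a)&-6&478&-202&1142&-538\\
G_7(a)&-1622&-1226&-2402&3686&-6466
\end{array}
\]
The only value $\pm2$ is $G_7(-3)=2$ for $q=4$.
\end{proof}

\section{Graphs of defect two}\label{s:defect}

By \cite{J,FMP} we may assume that $k\ge5$ is odd and that $\Gamma$ has girth $2d$. Two vertices are then adjacent in $E$ exactly when they are antipodal on a $2d$-cycle of $\Gamma$. A vertex whose class has more than two elements lies on exactly two $2d$-cycles.

Call a vertex $u$ a \emph{seed} if its class has more than two elements and $(W_2F_2(A))(u,u)\ge2$.

\begin{lemma}\label{seeds}
Let $Z$ be a $2d$-cycle through a vertex whose class size is neither $2$ nor $4$. Then $Z$ contains at least four seeds.
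\end{lemma}

\begin{proof}
Suppose first that $Z$ meets a class $\{z,z'\}$ of size $2$. Then $z$ and $z'$ are joined by three internally disjoint paths of length $d$, two of which form $Z$. The neighbor of $z$ on one path is adjacent in $E$ to the neighbors of $z'$ on the other two. So the six neighbors of $z$ and $z'$ on these paths form a class of size $6$, in which vertices two steps apart have the common neighbor $z$ or $z'$. All six are seeds, and four of them lie on $Z$.

Now suppose that $Z=(y^0,\dots,y^{2d-1})$ meets no class of size $2$, and that the class of $y^0$ does not have size $4$. Give $y^j$ the track with $y^j_0=y^j$ and $y^j_1=y^{j+d}$, upper indices being taken modulo $2d$. Then $y^{j+d}_i=y^j_{1-i}$.

Assume that all consecutive tracks are parallel. Then $(y^j_2)_j$ is a closed walk of length $2d$, and we claim that it does not backtrack. If $y^{j-1}_2=y^{j+1}_2$, then the two tracks, being different, satisfy $y^{j+1}_i=y^{j-1}_{4-i}$. So $A(y^j_i,y^{j-1}_{i'})=1$ both for $i'=i$ and for $i'=4-i$. By Lemma \ref{wave} it equals $1$ whenever $i+i'$ is even. This produces the $4$-cycle $y^j_0,y^{j-1}_0,y^j_2,y^{j-1}_2$, which is impossible. Hence $(y^j_2)_j$ is a $2d$-cycle, on which $y^0_2$ and $y^d_2=y^0_{-1}$ are antipodal. It follows that $y^0_{-1}\in\{y^0_1,y^0_3\}$, so the class of $y^0$ has size $2$ or $4$, a contradiction.

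Thus two consecutive tracks, say $(u_i)$ and $(v_i)$, are not parallel. Since $A(u_0,v_0)=A(u_1,v_1)=1$, Lemma \ref{wave} shows that $u_i$ is adjacent to $v_{-i}$ and to $v_{2-i}$ for every $i$. So $u_i$ is joined to $u_{i+2}$ through $v_{-i}$, and to $u_{i-2}$ through $v_{2-i}$. All $u_i$, and by symmetry all $v_i$, are therefore seeds. The four vertices $u_0,v_0,u_1,v_1$ lie on $Z$.
\end{proof}

\begin{proposition}\label{many}
We have $c>N/16$.
\end{proposition}

\begin{proof}
At least $N-4c$ vertices lie in classes of size other than $2$ and $4$. Each of them lies on two $2d$-cycles, so Lemma \ref{seeds} applies to at least $(N-4c)/d$ cycles. Each seed lies on two $2d$-cycles, so there are at least $2(N-4c)/d$ seeds. Hence $\tr(W_2F_2(A))\ge4(N-4c)/d$. On the other hand, \eqref{main} gives
\[
\sum_{t=0}^d\tr(W_2F_t(A))=\tr\big(W_2(J+E)\big)=2N+\tr E^3\le2N+6c .
\]
We may assume $N>4c$. Since $q-1\ge3$, Lemma \ref{growth} shows that
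\[
2N+6c\ge\frac{4(1+3+\dots+3^{r-1})}{2r+1}\,(N-4c)\ge\frac{16}5(N-4c).
\]
Thus $c\ge3N/47>N/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
If $f=G_d-2$ is irreducible, then Theorem \ref{LP} and \eqref{Nbig} give $c\le kd+1\le N/16$, contrary to Proposition \ref{many}. So $G_d(a)=2$ for an odd integer $a$.

Let $d\ge5$. By Corollary \ref{few}, $(q,d)$ is not large, so Lemma \ref{roots} leaves only $(q,d,a)=(4,7,-3)$. Here \eqref{T} reads $T_1=5-m-3m'$ and $T_3=80-4m$. Thus $m\le20$, $m'\le1$ and $c\le142$. Since $N=27304$, this contradicts Proposition \ref{many}.

Let $d=4$. Then
\[
q^2-(3a^2+2a)q+a^4+a^3=2 .
\]
For $a=\pm1$ there is no even solution $q\ge4$. For $a=3,-3,5,-5,7,-7$, the discriminant $5a^4+8a^3+4a^2+8$ equals $665$, $233$, $4233$, $2233$, $14953$, $9465$, and none of these is a square. So $|a|\ge9$. The number $t=q/a^2$ satisfies
\[
t^2-3t+1+(1-2t)/a=2/a^4 ,
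\]
and for $0<t\le0.36$ the left side exceeds $0.018$. Hence $q>0.36a^2$, which gives $q\ge30$ and $a^2<2.78q$. In \eqref{LPbound} we now have $\beta\ge(0.22q-2)/4\ge1.15$. So $N/c>32$, again contrary to Proposition \ref{many}.
\end{proof}

\section{Graphs of excess two}\label{s:excess}

In this section $\sigma=-1$. There are no $2d$-cycles, so Proposition \ref{many} has to be replaced by a different argument.

\subsection{Existence of an integer node}

\begin{proposition}\label{parity}
If $k$ is odd, then $G_d-2$ or $G_d+2$ has an integer root.
\end{proposition}

\begin{proof}
Let $L$ be the lattice of functions with values in the $2$-adic integers that have period $2$ along every track. It is the kernel of $E^2-4I$, so it is invariant under $A$, and $E/2$ is an involution of $L$. A class of odd size contributes $1$ to the rank of $L$, and a class of even size contributes $2$. Since $N$ is even, the rank of $L$ is even.

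Suppose that both polynomials are irreducible. The eigenvalues of $A$ on $L$ are then $k$, once, and the roots of the two polynomials, with multiplicities $m_+$ and $m_-$. So $L$ has rank $1+d\mu$, where $\mu:=m_++m_-$. We obtain a contradiction by showing that $\mu$ is even.

Write $L=L_0\oplus L_1$, where modulo $2$ the operator $A$ is nilpotent on $L_0$ and invertible on $L_1$. The eigenvalues on $L_0$ are the roots of the Eisenstein factors in Lemma \ref{eis}. Hence $AL_0$ has index $2^\mu$ in $L_0$. From $J=k^{-n}JA^n$ for all $n$ we see that $J$ vanishes on $L_0$. By \eqref{main} and $4\mid G_d(0)$,
\[
2L_0=EL_0=G_d(A)L_0\subset AL_0+4L_0 .
\]
Iterating gives $2L_0\subset AL_0$. So $A$ has nullity $\mu$ on $L/2L$.

Now let $v\in\mathbb F_2^N$ satisfy $Av=0$. Then $Jv=JAv=0$ and $G_d(A)v=0$, so $Ev=0$. This means that $v\in L/2L$. Thus $\mu$ is the nullity of $A$ on $\mathbb F_2^N$. As $A$ is alternating modulo $2$ and $N$ is even, $\mu$ is even.
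\end{proof}

\subsection{A bound from the logarithmic potential}

The next result compares the spectrum of $A$, whose second moment is fixed by the graph, with the equilibrium measure of $I_1\cup\dots\cup I_d$.

\begin{theorem}\label{energy}
Let $d\ge5$ and $Q\ge128$, and put $\delta:=1-\frac2d-\frac{d-1}{dq}-\frac{17}{dQ}$. Then
\begin{equation}\label{en}
\frac{N-1}{c}\Big(\delta^2\big(\log(Q-1)-0.02\big)-0.08\Big)\le4d\log(834\,Qd^3).
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu=\sum\nu_\theta\,[\theta]$ be the uniform probability distribution on the $N-1$ eigenvalues of $A$ other than $k$, counted with multiplicity. Each eigenspace of $A$ lies in an eigenspace of $E$, so $\nu_\theta\le2c/(N-1)$. Let $\omega$ be the distribution of a uniformly chosen root of $G_d-\gamma$, where $\gamma$ has the arcsine distribution on $[-2,2]$. Then $\omega(I_i)=1/d$. Put $v_i:=\nu(I_i)-1/d$.

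\emph{Step 1: a lower bound for $\sum v_i^2$.} Since $\tr A^2=kN$, we have $\int x^2\,d\nu\le k$, whereas $\int x^2\,d\omega=k+D/d$. Let $t_i$ be the mean of $x^2$ on $I_i$ with respect to $\omega$. By \eqref{trig}, $|\sin\Theta|\le2/Q$ on $I_i$. So $\varphi$ varies there by at most $4.2/(dQ)$, and $x^2$ by at most $17q/(dQ)$. Consequently
\[
\Big|\sum_i v_i(t_i-2q)\Big|=\Big|\sum_iv_it_i\Big|\ge\frac Dd-\frac{17q}{dQ}=\delta q>0 .
\]
By Jensen's inequality and the values of $\pi_2$ and $\pi_4$,
\[
\sum_i(t_i-2q)^2\le\pi_4-4q\pi_2+4q^2d=1+2(d-1)q^2\le2dq^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{vlow}
\sum_i v_i^2\ge\delta^2/(2d).
\end{equation}

\emph{Step 2: an upper bound for $\sum v_i^2$.} Write $G_d(w)=\zeta+1/\zeta$ with $|\zeta|\ge1$. The potential of $\omega$ is $\int\log|w-x|\,d\omega(x)=\frac1d\log|\zeta|$. The ellipse $|\zeta|<Q-1$ contains no critical value of $G_d$. So its preimage consists of disjoint domains $\Omega_i\supset I_i$, each mapped conformally onto it.

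Let $s:=1/50$. Replace each point mass $[\theta]$ with $\theta\in I_i$ by the pull-back to $\Omega_i$ of the uniform measure on the circle of radius $s^2$ about $G_d(\theta)$. Call the resulting measure $\tilde\nu$. It is supported in $|\zeta|\le e^s$, because $2\cosh s-2\ge s^2$.

Write $\mathcal I(\lambda):=\iint\log|w-w'|\,d\lambda\,d\lambda$. By subharmonicity, the mutual term of two different eigenvalues in $\mathcal I(\tilde\nu)$ is at least $\nu_\theta\nu_{\theta'}\log|\theta-\theta'|$. The sum of these quantities is non-negative. Indeed, the product of the differences $\theta-\theta'$, taken with multiplicities over all ordered pairs of different eigenvalues other than $k$, is a non-zero integer. By the mean value property, the diagonal term of $\theta$ is $\nu_\theta^2\log(s^2/|G_d'(\theta)|)$. The standard bound $|U_t'|\le q^{(t-1)/2}t(t+1)(t+2)/6$ on $[-2\sqrt q,2\sqrt q]$ gives $|G_d'(\theta)|\le Qd^3/3$. Since $\mathcal I(\omega)=0$, we obtain
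\begin{equation}\label{Iup}
-\mathcal I(\tilde\nu-\omega)\le\frac{2s}d+\frac{2c}{N-1}\log\frac{Qd^3}{3s^2}.
\end{equation}

Let $u$ be the logarithmic potential of $\tilde\nu-\omega$. This measure has total mass zero, so $-\mathcal I(\tilde\nu-\omega)=\frac1{2\pi}\int_{\mathbb C}|\nabla u|^2$. The ring $\{w\in\Omega_i:e^s<|\zeta|<Q-1\}$ is mapped conformally by $\zeta$ onto an annulus. In this ring $u$ is harmonic, with flux $2\pi v_i$ through every curve $|\zeta|=\mathrm{const}$. Applying the Cauchy--Schwarz inequality on these curves, we get
\begin{equation}\label{Ilow}
-\mathcal I(\tilde\nu-\omega)\ge\big(\log(Q-1)-s\big)\sum_iv_i^2 .
\end{equation}
Inequalities \eqref{vlow}, \eqref{Iup} and \eqref{Ilow} together give \eqref{en}.
\end{proof}

\subsection{Proof of Theorem \ref{excess}}

The case $d=4$ is Garbe's theorem \cite{G15}, so let $d\ge5$. By Proposition \ref{parity} and Lemma \ref{roots}, the pair $(q,d)$ is large or is one of $(4,7)$, $(2,6)$, $(2,14)$. In these three cases Lemma \ref{roots} also shows that $f=G_d+2$ has no integer root, so $f$ is irreducible.

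\emph{Large pairs.} Here $\delta\ge0.6$, $\lambda:=\log Q\ge7.9$, and $d\le1.45\lambda$. So \eqref{en} gives
\[
\frac{N-1}c\le4d\,\frac{\lambda+6.73+3\log(1.45\lambda)}{0.36\lambda-0.09}<32d,
\]
since the fraction decreases in $\lambda$ and is less than $8$ at $\lambda=7.9$. This contradicts Corollary \ref{few}.

\emph{The pair $(4,7)$.} Here $N=27308$, and $c\le36$ by Theorem \ref{LP}. So $(N-1)/c>750$. But $Q=128$ and $\delta>0.48$, and \eqref{en} gives $(N-1)/c<480$.

\emph{The pair $(2,6)$.} Here $N=192$, whereas a cubic graph of girth at least $13$ has at least $202$ vertices \cite{MMN,EJ}.

\emph{The pair $(2,14)$.} Here $N=3\cdot2^{14}$, and $c\in\{1,15,29,43\}$ by Theorem \ref{LP}. We have $Q=128$ and $\delta>0.38$, so \eqref{en} gives $(N-1)/c<1800$ and excludes $c=1$. Thus $c\nmid N$, and the classes do not all have the same size.

For $\ell\ge1$ let $H_\ell$ be the union of the classes whose size divides $\ell$. We claim that $|H_\ell|\le4$ unless $H_\ell$ contains every vertex. A path of length at most $d$ between two vertices of $H_\ell$ has the same ends as its $\ell$-th shift. By the girth condition the two coincide, so the path lies in $H_\ell$.

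Suppose that $x=x_0\in H_\ell$ has a neighbor $y\notin H_\ell$. Then $y_\ell$ is a second such neighbor. So $x$, and by shifting every $x_i$, has at most one neighbor in $H_\ell$. Recall that $x_1$ and $x_{-1}$ are the only vertices at distance greater than $d$ from $x$. If $x$ has no neighbor in $H_\ell$, it follows that $H_\ell\subset\{x_{-1},x,x_1\}$.

Otherwise let $x'$ be the neighbor of $x$ in $H_\ell$, with a parallel track $(x_i')$. Every vertex of $H_\ell$ other than $x_{\pm1}$ is within distance $d-1$ of $x'$. Hence $\{x'_1,x'_{-1}\}=\{x_1,x_{-1}\}$, which forces $x'=x_2=x_{-2}$. Then $x$ is the only neighbor of $x'$ in $H_\ell$, and $H_\ell=\{x_{-1},x,x_1,x_2\}$. This proves the claim.

Now let $\ell$ be the smallest class size. Then $H_\ell$ is a proper subset, so $3\le\ell\le4$. Take $x\in H_\ell$ with a neighbor $y\notin H_\ell$. The vertices $y_0,y_\ell,y_{2\ell},\dots$ are all neighbors of $x$, so the class size of $y$ divides $6\ell$. Therefore $|H_{6\ell}|\ge6$, and $H_{6\ell}$ contains every vertex. This gives $N\le24c\le24\cdot43$, a contradiction. \qed

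\end{document}
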